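\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{parag}[theorem]{}
\theoremstyle{remark}
\newtheorem*{smallremark}{Remark}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Confocal families associated to discriminants]
{Confocal families associated to\\ discriminants of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

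\begin{abstract}
Piene and Shapiro conjectured that, in an equiclassical family of real plane curves,
the curves having the same foci as a general member form a family of the dimension
predicted by counting constants.
We show that this is false, even for families of nodal-cuspidal curves which are
generically smooth of the expected dimension.
Where the conjecture predicts no confocal deformations, there can be confocal families
of arbitrarily large dimension.
We also show that the smallest class of a counterexample is $6$ and the smallest genus is $1$.
\end{abstract}

\maketitle

{\noindent\bf Introduction.}

\medskip
The real {\it foci\/} of a real plane curve $C$ are, following Pl\"ucker, the real points of
the tangents drawn to $C$ from the two circular points at infinity.

Suppose that $C$ has degree $d$, geometric genus $g$ and class $c$.
Its dual curve $D=\{G(u,v,w)=0\}$ then belongs to the {\it equiclassical family\/} $W_{c,g,d}$
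of curves of degree $c$, genus $g$ and class $d$.
To prescribe the foci of $C$ is to prescribe the intersection of $D$ with the pair of lines
$Y=\{u^2+v^2=0\}$.
If we normalize the coefficient of $w^c$ in $G$ to be $1$, restriction to $Y$ defines the
{\it focal map\/} $\Phi$, from an open subset of $W_{c,g,d}(\Reals)$ to $\Reals^{2c}$.
Its fibres are the {\it confocal families}.
As $W_{c,g,d}$ has expected dimension $c+d-g+1$, one expects them to have dimension
$\max(0,d-g-c+1)$.

Piene and Shapiro \cite{PS} identified the kernel of $d\Phi$ with the space of sections of a line
bundle $\Bc_D$ of degree $d-c$ on the normalization of $D$.
They conjectured \cite[Conjecture~3.9]{PS} that
\begin{equation}\tag{$*$}\label{conj}
h^0(\Bc_D)=\max(0,\,d-g-c+1)
\end{equation}
for a general member $D$ of any irreducible component of $W_{c,g,d}(\Reals)$, under technical
hypotheses recalled after \ref{admissible}.
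In particular, $\Phi$ would have maximal rank on every component of the expected dimension.
They proved this for rational nodal-cuspidal curves, and observed that \eqref{conj} is automatic
when $d-c<0$ or $d-c\ge 2g-1$. Shustin's appendix to \cite{PS} establishes a further range.

We disprove both parts of the conjecture.
Call the difference between the two sides of \eqref{conj} the {\it excess\/} of the component.
All components in the following statements satisfy the hypotheses of the conjecture
(cf.\ Theorems \ref{cubics} and \ref{conics}).
\begin{enumerate}

\item {\it For every even $c\ge6$ other than $8$, there is a component of the expected dimension,
consisting of curves of degree $c$, on which $\Phi$ does not have maximal rank.}

\item {\it For every $n\ge5$, there is a component of $W_{4n-4,\,6n-9,\,8n-4}$ of the expected
dimension for which \eqref{conj} predicts $0$, but whose general member lies in a confocal family
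of dimension $n+1$.}

\item {\it For every positive $c$ divisible by $6$, there is a component consisting of curves of
degree $c$ whose excess is $c(c+6)/72$.}

\end{enumerate}
The excess is at most $2c$ on components of the expected dimension, and at most $\binom c2$ in
general (see \ref{excess}), so the orders of growth in (2) and (3) are the largest possible.
We also locate the first failures (cf.\ Theorems \ref{small} and \ref{genusone}):
\begin{enumerate}
\addtocounter{enumi}{3}

\item {\it The conjecture is true for $c\le5$. For $c=6$ it fails in each genus $g=1,2,3,4$.}

\end{enumerate}
Thus the theorem of Piene and Shapiro on rational curves does not extend to genus $1$.
We do not decide whether counterexamples exist for $c=8$ or for odd $c\ge7$.

The curves in (1)--(3) are discriminants of binary forms whose coefficients are ternary forms.
Such curves are classical. They include Zariski's sextics with six cusps on a conic \cite{Zar},
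the curves $\alpha^3+\beta^2=0$ of B.~Segre \cite{Seg,Tan}, the branch curves of surfaces in $\proj^3$,
whose deformations were studied by Wahl \cite{Wahl}, and branch curves of triple planes \cite{Mir}.
A statement about general members can only be refuted by curves which fill a whole component.
We obtain this fact, together with the cohomology of $\Bc_D$, from one exact sequence
(Proposition~\ref{resolution}). That sequence comes from pushing forward a Koszul complex, as in
Cayley's method for computing discriminants \cite{GKZ}.

\bigskip
\noindent{\bf Conventions.}
Varieties are complex, and ``real'' means defined over $\Reals$.
A {\it cusp\/} is an ordinary cusp. A plane curve is {\it nodal-cuspidal\/} if it is reduced and
irreducible and has no singularities other than nodes and cusps.
We write $\Oc(m)$ for $\Oc_{\proj^2}(m)$.

\section{Definition of the excess}

\begin{notations}\label{basic}
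Let $D=\{G=0\}\subset\proj^2$ be a nodal-cuspidal curve of degree $c$, genus $g$ and class $d$,
with $\kappa$ cusps, so that $d=2g-2+2c-\kappa$.
Let $\nu:\widetilde D\to D$ be the normalization.
On $\widetilde D$, let $K$ be a canonical divisor, $H$ the pull-back of a line, and $R$ (resp.\ $N$)
the sum of the points lying over the cusps (resp.\ the nodes). Set
$$
\Nc_D=\Oc_{\widetilde D}(K+3H-R),\qquad \Bc_D=\Oc_{\widetilde D}(K+H-R).
$$
By adjunction $K\sim(c-3)H-N-2R$, so $\Bc_D$ is the bundle defined in \cite[Remark~3.5]{PS}.
Riemann--Roch gives
$$
\chi(\Nc_D)=c+d-g+1,\qquad \chi(\Bc_D)=d-g-c+1 .
$$
Let $Z\subset\proj^2$ be the singular scheme of $D$. Its ideal is $(x,y)$ at a node $xy=0$,
and $(x^2,y)$ at a cusp $y^2=x^3$.
We have $\Ic_Z\Oc_D=\nu_*\Oc_{\widetilde D}(-N-3R)$, whence an exact sequence
$0\to\Oc\to\Ic_Z(c)\to\nu_*\Nc_D\to0$. It follows that
\begin{equation}\label{sections}
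H^0(\Nc_D)=H^0(\Ic_Z(c))/\langle G\rangle,\qquad H^0(\Bc_D)=H^0(\Ic_Z(c-2)),
\end{equation}
and that $H^1(\Nc_D)=H^1(\Ic_Z(c))$.
\end{notations}

\begin{parag}\label{standard}
We need two standard facts about such a curve $D$ (see \cite{Wahl}, \cite{GLS}).
\begin{enumerate}

\item[(a)] Near $D$, the variety $W_{c,g,d}$ consists of the curves having as many nodes and as many
cusps as $D$. Its Zariski tangent space at $D$ is contained in $H^0(\Nc_D)$.

\item[(b)] If $H^1(\Nc_D)=0$, then the germ of $|\Oc(c)|$ at $D$ maps submersively to the product of
the bases of the miniversal deformations of the singular points of $D$.
In particular these points can be deformed independently, and $W_{c,g,d}$ is smooth of dimension
$c+d-g+1$ at $D$.

\end{enumerate}
\end{parag}

\begin{definition}\label{admissible}
An irreducible component $W$ of $W_{c,g,d}$ is {\it admissible\/} if its real points are Zariski dense,
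its general member $D$ is nodal-cuspidal, and $\dim W=h^0(\Nc_D)$.
It is {\it regular\/} if moreover $H^1(\Nc_D)=0$, i.e., $\dim W=c+d-g+1$.
The {\it excess\/} of an admissible component is
$$
\epsilon(W)=h^0(\Bc_D)-\max(0,\,d-g-c+1)=\min\big(h^0(\Bc_D),\,h^1(\Bc_D)\big),
$$
where $D\in W$ is general.
\end{definition}

Let $D$ be a general real member of an admissible component $W$.
By \ref{standard}(a), $W$ is smooth at $D$ with tangent space $H^0(\Ic_Z(c))/\langle G\rangle$.
Since $W$ is invariant under $\mathrm{PGL}_3$, we have $Z\cap Y=\varnothing$ and $(0:0:1)\notin D$.
The exact sequence in \ref{basic} and its twists are the adjoint sequences of \cite{PS},
and $\deg\Bc_D=d-c$.
These are all the hypotheses of \cite[Conjecture~3.9]{PS}.
So the conjecture asserts in particular that $\epsilon(W)=0$ for every admissible $W$.

\begin{lemma}\label{excess}
Let $W$ be admissible and let $D$ be a general real member of $W$.
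\begin{enumerate}

\item[(a)] Near $D$, the confocal family through $D$ is a real manifold of dimension $h^0(\Bc_D)$.

\item[(b)] If $W$ is regular, then $d\Phi$ has rank $\min(2c,\dim W)-\epsilon(W)$ at $D$.

\item[(c)] $\epsilon(W)\le\binom c2$, and $\epsilon(W)\le 2c$ if $W$ is regular.

\end{enumerate}
\end{lemma}

\begin{proof}
We recall the computation of $\ker d\Phi$ from \cite[Proposition~3.6]{PS}.
A tangent vector at $D$ is a real form $\dot G\in H^0(\Ic_Z(c))$ without $w^c$-term.
It lies in the kernel if and only if it is divisible by $u^2+v^2$.
As $Z\cap Y=\varnothing$, the quotient is an arbitrary real element of $H^0(\Ic_Z(c-2))$.
So the kernel has dimension $h^0(\Bc_D)$ by \eqref{sections}.
This number is constant near a general point, which proves (a).
If $W$ is regular then $\dim W=2c+\chi(\Bc_D)$, and (b) follows.

Finally, $h^0(\Bc_D)\le h^0(\Oc(c-2))=\binom c2$.
As $\Bc_D$ is a subsheaf of colength $2c$ in $\Nc_D$, we also have $h^1(\Bc_D)\le 2c+h^1(\Nc_D)$.
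This gives (c).
\end{proof}

\section{Preliminaries on discriminants of binary forms}

\begin{parag}\label{local}
Let $n\ge3$, let $U$ be the space of binary forms $\sum_{i=0}^n a_is^{n-i}t^i$, and let
$\Delta(a_0,\dots,a_n)$ be the discriminant.
It is homogeneous of degree $2n-2$, and has weight $n(n-1)$ when $a_i$ is given weight $i$.
We stratify $U$ by the multiplicities of the roots, with $\{0\}$ as a separate stratum.

Let $F_0\ne0$ have roots of multiplicities $m_1,\dots,m_r$, and choose an affine coordinate $z$ on
$\proj^1$ in which these roots are finite.
The forms near $F_0$ can be written uniquely as $\lambda\prod_j f_j(z-\zeta_j)$, where $\zeta_j$ is near
the $j$-th root and $f_j$ is a monic polynomial near $z^{m_j}$ without term of degree $m_j-1$.
The numbers $\lambda$, $\zeta_j$ and the coefficients of the $f_j$ are local analytic coordinates on $U$.
The stratum of $F_0$ is given by $f_j=z^{m_j}$ for all $j$, so it has codimension $\sum_j(m_j-1)$.
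Up to a unit, $\Delta$ is the product of the discriminants of the $f_j$.

In particular, if $F_0$ has one double root and all its other roots are simple, then
\begin{equation}\label{tangent}
d\Delta_{F_0}(\dot F)=0\iff\text{$\dot F$ vanishes at the double root of $F_0$.}
\end{equation}
\end{parag}

\begin{notations}\label{setup}
Fix integers $n\ge3$ and $k,e\ge0$ with $k+e\ge1$. Let
$$
\Fc_0=\bigoplus_{i=0}^n\Oc(k+ie),\qquad A=H^0(\proj^2,\Fc_0).
$$
For $a=(a_0,\dots,a_n)\in A$, the form $G_a=\Delta(a_0,\dots,a_n)$ has degree
\begin{equation}\label{degree}
c=(n-1)(2k+ne).
\end{equation}
We write $D_a=\{G_a=0\}$.

Give $u,v,w$ the bidegree $(0,1)$, give $s$ the bidegree $(1,0)$, and give $t$ the bidegree $(1,-e)$.
These are homogeneous coordinates on a $\proj^1$-bundle $\pi:P\to\proj^2$, which is
$\proj^1\times\proj^2$ when $e=0$.
For $l\ge0$ we have
\begin{equation}\label{push}
\pi_*\Oc_P(l,m)=\bigoplus_{i=0}^{l}\Oc(m+ie),\qquad
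R^1\pi_*\Oc_P(-l-1,m)=\bigoplus_{i=1}^{l}\Oc(m-ie),
\end{equation}
and the other direct images of these bundles vanish.
We identify $a\in A$ with the section $F=\sum a_is^{n-i}t^i$ of $\Oc_P(n,k)$.
Let $\Gamma_a\subset P$ be the subscheme defined by $\partial F/\partial s=\partial F/\partial t=0$.
In a local fibre coordinate $z$, its equations are $F=\partial F/\partial z=0$.

The transition maps of $\Fc_0$ have the form $F(s,t)\mapsto\lambda^kF(s,\lambda^et)$, so they preserve
the strata of $U$. Thus the total space of $\Fc_0$ is stratified.
As $\Fc_0$ is globally generated, a general section is transverse to every stratum \cite{Kle}.
We fix a dense Zariski open set $\Omega\subset A$ consisting of such sections.
\end{notations}

\begin{lemma}\label{curve}
For $a\in\Omega$, the curve $D_a$ is nodal-cuspidal, and $\pi:\Gamma_a\to D_a$ is its normalization.
\end{lemma}

\begin{proof}
The section $a$ misses the strata of codimension at least $3$.
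By \ref{local}, near a point of $D_a$ there are local analytic coordinates $x,y$ on $\proj^2$ in which the
factors $f_j$ of degree greater than $1$ are given by one of the following lists:
$$
z^2+x;\qquad\quad z^2+x,\ \ z^2+y;\qquad\quad z^3+xz+y.
$$
The corresponding equations of $D_a$ are $x=0$, $xy=0$ and $4x^3+27y^2=0$.
In each case the equations $f_j=f_j'=0$ show that $\Gamma_a$ is smooth and is the normalization of $D_a$.

To prove that $D_a$ is irreducible, it suffices to show that $\Gamma_a$ is connected.
Consider the Koszul resolution
\begin{multline}\label{koszul}
0\to\Oc_P(2-2n,-2k-e)\\
\to\Oc_P(1-n,-k)\oplus\Oc_P(1-n,-k-e)\to\Ic_{\Gamma_a}\to0 .
\end{multline}
By \eqref{push}, the group $H^1$ of the middle term is a sum of spaces $H^0(\Oc(m))$ with $m\le-k-e<0$.
The group $H^2$ of the left term is a sum of spaces $H^1(\Oc(m))$.
All these spaces vanish, so $H^1(\Ic_{\Gamma_a})=0$ and $H^0(\Oc_{\Gamma_a})=\Comp$.
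\end{proof}

\section{Cohomology of $\Nc_D$ and $\Bc_D$}

The notation is that of \ref{setup}.

\begin{proposition}\label{resolution}
Let $a\in\Omega$, $D=D_a$ and $\Gamma=\Gamma_a$.
Then $\Nc_D\cong\Oc_P(n,k)|_\Gamma$, and restriction to $\Gamma$ gives an exact sequence
\begin{equation}\label{res}
0\to\Fc_1\to\Fc_0\to\nu_*\Nc_D\to0,
\end{equation}
where
$$
\Fc_1=\Oc(e)\oplus\Oc^{\oplus2}\oplus\Oc(-e)\oplus\bigoplus_{i=2}^{n-2}\Oc(-k-ie).
$$
\end{proposition}

\begin{proof}
The zero divisor of $d\nu:T_\Gamma\to\nu^*T_{\proj^2}$ is $R$.
So the cokernel of $d\nu$, modulo torsion, is $\Oc_\Gamma(3H+K-R)=\Nc_D$.

Since $\Gamma$ is a smooth curve defined locally by $F=\partial F/\partial z=0$, the differential of $F$
is a surjection $T_P|_\Gamma\to\Oc_P(n,k)|_\Gamma$.
It vanishes on $T_\Gamma$, and also on the vectors tangent to the fibres of $\pi$, because
$\partial F/\partial z=0$ on $\Gamma$.
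It therefore induces a surjection from the cokernel of $d\nu$ to $\Oc_P(n,k)|_\Gamma$.
This proves the first assertion.

Now twist \eqref{koszul} by $\Oc_P(n,k)$:
$$
0\to\Oc_P(2-n,-k-e)\to\Oc_P(1,0)\oplus\Oc_P(1,-e)\to\Ic_\Gamma(n,k)\to0 .
$$
By \eqref{push} we obtain $R^1\pi_*\Ic_\Gamma(n,k)=0$ and an exact sequence
$$
0\to\Oc(e)\oplus\Oc^{\oplus2}\oplus\Oc(-e)\to\pi_*\Ic_\Gamma(n,k)\to\bigoplus_{i=2}^{n-2}\Oc(-k-ie)\to0 .
$$
This sequence splits, as $H^1(\Oc(m))=0$ for all $m$. Hence $\pi_*\Ic_\Gamma(n,k)\cong\Fc_1$.
Applying $\pi_*$ to $0\to\Ic_\Gamma(n,k)\to\Oc_P(n,k)\to\Nc_D\to0$ gives \eqref{res}.
\end{proof}

\begin{theorem}\label{main}
The curves $D_a$, for $a\in\Omega$, form a dense subset of an admissible component $W(n,k,e)$ of an
equiclassical family. For each of these curves $D$,
\begin{align*}
h^0(\Bc_D)&=\sum_{i=0}^n\binom{k+ie}2-\binom e2,\\
h^1(\Bc_D)&=\binom{e+1}2+\sum_{i=2}^{n-2}\binom{k+ie+1}2 .
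\end{align*}
The component is regular if and only if $e\le2$ and $k+ie\le2$ for all $i$ with $2\le i\le n-2$.
\end{theorem}

\begin{proof}
By adjunction and \ref{resolution}, the integers $2g-2$ and $c+d=\deg\Nc_D$ are intersection numbers on $P$
which do not depend on $a$.
So $a\mapsto D_a$ is a morphism $\psi:\Omega\to W_{c,g,d}$ for fixed $c,g,d$.

Let $a\in\Omega$, $D=D_a$ and $\dot a\in A$.
We have $d\psi_a(\dot a)=0$ if and only if the form $\sum_i\dot a_i\,(\partial\Delta/\partial a_i)(a)$
vanishes on $D$.
By \eqref{tangent}, applied at the smooth points of $D$, this happens if and only if
$\sum_i\dot a_is^{n-i}t^i$ vanishes on $\Gamma_a$.
So $d\psi_a$ has the same kernel as the restriction map $A\to H^0(\Nc_D)$.
That map is surjective by \eqref{res}, since $H^1(\Fc_1)=0$.
Consequently $d\psi_a$ has rank $h^0(\Nc_D)$.

In view of \ref{standard}(a), it follows that $W_{c,g,d}$ is smooth of dimension $h^0(\Nc_D)$ at $D$
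and that $\psi$ is a submersion.
Hence $\psi(\Omega)$ is dense in an irreducible component.
The real points of $A$ are Zariski dense in $A$, so this component is admissible.

Finally, $H^1(\Fc_i(j))=0$ for $i=0,1$ and all $j$, and $H^2(\Fc_0(j))=0$ for $j\ge-2$.
So \eqref{res} gives
$$
h^0(\Bc_D)=h^0(\Fc_0(-2))-h^0(\Fc_1(-2)),\qquad h^1(\Bc_D)=h^2(\Fc_1(-2)),
$$
as well as $h^1(\Nc_D)=h^2(\Fc_1)$.
For $m\ge0$ we have $h^0(\Oc(m-2))=\binom m2$ and $h^2(\Oc(-m-2))=\binom{m+1}2$, while $h^2(\Oc(-m))=0$
exactly when $m\le2$. The remaining assertions follow.
\end{proof}

\section{Failure of maximal rank}

\begin{theorem}\label{cubics}
Let $k\ge0$ and $e\ge1$.
The component $W(3,k,e)$ consists of curves of degree $c=4k+6e$ and has excess $e(e+1)/2$.
It is regular if and only if $e\le2$. In particular:
\begin{enumerate}

\item[(a)] for every even $c\ge6$ other than $8$, there is a regular component in degree $c$ on which the
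focal map does not have maximal rank;

\item[(b)] for every positive $c$ divisible by $6$, there is an admissible component in degree $c$ with
excess $c(c+6)/72$.

\end{enumerate}
\end{theorem}

\begin{proof}
The degree is given by \eqref{degree}. By \ref{main}, the component is regular exactly when $e\le2$, and
$$
h^1(\Bc_D)=\binom{e+1}2\le\binom{3e}2\le h^0(\Bc_D).
$$
Taking $e=1$ gives $c=6,10,14,\dots$, and taking $e=2$ gives $c=12,16,20,\dots$.
So (a) follows from \ref{excess}(b). For (b), take $k=0$.
\end{proof}

\begin{smallremark}
The component $W(3,0,1)\subset W_{6,4,12}$ is Zariski's $15$-dimensional family of sextics with six cusps
on a conic. Its general confocal family has dimension $4$, whereas \eqref{conj} predicts $3$.
\end{smallremark}

\begin{parag}\label{ezero}
Suppose that $e=0$.
Then $\Gamma_a\subset\proj^1\times\proj^2$ is the intersection of two divisors of bidegree $(n-1,k)$.
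So $\Oc_P(1,0)$ and $\Oc_P(0,1)$ have degrees $k^2$ and $c=2k(n-1)$ on $\Gamma_a$.
The canonical bundle of $\Gamma_a$ is the restriction of $\Oc_P(2n-4,2k-3)$, and $\deg\Nc_D=c+d$. Hence
$$
2g-2=(2n-4)k^2+(2k-3)c,\qquad d=nk^2+(k-1)c .
$$
\end{parag}

\begin{theorem}\label{conics}
For $n\ge5$, $W(n,2,0)$ is a regular component of $W_{4n-4,\,6n-9,\,8n-4}$, of dimension $6n+2$.
The right-hand side of \eqref{conj} is $0$ for this component, but a general real member lies in a
confocal family of dimension $n+1$.
The focal map has rank $5n+1$ there, instead of the conjectured $6n+2$.
\end{theorem}

\begin{proof}
The values of $c,g,d$ are given by \ref{ezero}.
They satisfy $c+d-g+1=6n+2$ and $d-g-c+1=10-2n\le0$.
By \ref{main}, the component is regular and $h^0(\Bc_D)=n+1$.
Now apply \ref{excess}.
\end{proof}

\begin{smallremark}
These confocal families can be written down.
For real numbers $\lambda_0,\dots,\lambda_n$, replacing each quadratic form $a_i$ by
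$a_i+\lambda_i(u^2+v^2)$ does not change the restriction of $G_a$ to $Y$.
In the original plane, $C$ is the envelope of a one-parameter family of conics, and each of these conics
is being replaced by a confocal one.
\end{smallremark}

\section{Curves of small degree or small genus}

\begin{theorem}\label{small}
The conjecture of Piene and Shapiro is true for $c\le5$.
\end{theorem}

\begin{proof}
Suppose that $D=\{G=0\}$ satisfies the hypotheses of the conjecture, that $c\le5$, and that \eqref{conj} fails.
We do not assume that $D$ is nodal-cuspidal.
For $p\in D$, let $m_p$ be the multiplicity, $r_p$ the number of branches and $\delta_p$ the delta invariant.
Put $\kappa=\sum_p(m_p-r_p)$, so that $d=2g-2+2c-\kappa$.

As $\deg\Bc_D=d-c$, both $h^0(\Bc_D)$ and $h^1(\Bc_D)$ are positive.
So $0\le d-c\le2g-2$, which gives $g\ge1$ and $\kappa\ge c$.
On the other hand, $\delta_p\ge\binom{m_p}2\ge m_p-r_p$, and at a singular point we have
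$\delta_p=m_p-r_p$ only for a cusp. Thus
$$
c\le\kappa\le\sum_p\delta_p=\frac{(c-1)(c-2)}2-g .
$$
This forces $c=5$ and $g=1$, and the singularities of $D$ are exactly five cusps.

By \eqref{sections} there is a nonzero cubic form $\beta\in H^0(\Ic_Z(3))$.
Let $\alpha$ be a nonzero quadratic form vanishing at the five cusps.
By B\'ezout's Theorem, the divisors of $\alpha$ and $\beta$ on $\widetilde D$ are exactly $2R$ and $3R$.
After rescaling $\alpha$, we may therefore write
$$
\beta^2-\alpha^3=G\ell
$$
with $\ell$ linear.
At each cusp, $\alpha$ and $\beta$ have orders $2$ and $3$ on the branch, so they give local coordinates
on $\proj^2$. In particular $\ell\ne0$.

The conic $\alpha=0$ and the cubic $\beta=0$ meet transversally at the five cusps.
By B\'ezout's Theorem, they have a common point $p$ which is not one of these.
The form $G\ell$ vanishes to order at least $2$ at $p$, so $G(p)=0$.
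This is impossible, as the conic meets $D$ only at the cusps.
\end{proof}

\begin{theorem}\label{genusone}
For each $g\in\{1,2,3,4\}$, the family $W_{6,g,2g+4}$ has a regular component whose general real member lies
in a confocal family of dimension $g$. The value predicted by \eqref{conj} is $g-1$.
\end{theorem}

\begin{proof}
We start with a real curve $D_0=D_a$ in $W(4,1,0)$, where $a\in\Omega$.
By \ref{ezero} it is a rational sextic of class $4$, so it has six cusps and four nodes.
We may assume that one of the nodes is real.
Indeed, we can choose a real section which takes the value $s^2t^2$ at a real point and is transverse to the
stratum there; every nearby real section in $\Omega$ then gives a curve with a real node.
As the non-real nodes come in conjugate pairs, there is a set $\Sigma$ of $4-g$ nodes of $D_0$ which is
invariant under conjugation.

We have $\deg\Nc_{D_0}=10$, so $H^1(\Nc_{D_0})=0$.
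Let $V$ be the germ at $D_0$ of the family of sextics which retain the six cusps, and let $V'\subseteq V$
consist of those which also retain the nodes in $\Sigma$.
By \ref{standard}(b), $V$ and $V'$ are smooth, of dimensions $15$ and $11+g$.
Their members are irreducible, being close to $D_0$.
We claim:
\begin{equation}\label{claim}
\text{$R\sim H$ on the normalization of every member of $V$.}
\end{equation}

The discriminant of a binary quartic is a constant multiple of $4\alpha^3+27\beta^2$, where $\alpha$ and
$\beta$ are its invariants of degrees $2$ and $3$, suitably normalized.
Up to sign, this is also the discriminant of $s^3+\alpha st^2+\beta t^3$.
So $D_0$ lies in the closure of the $15$-dimensional component $W(3,0,1)$.
A member of that component which is close to $D_0$ has one cusp near each cusp of $D_0$, and so belongs to $V$.
As $V$ is smooth of dimension $15$, the general members of $W(3,0,1)$ are dense in $V$.

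Completing the cube shows that such a member has an equation $4\alpha^3+27\beta^2=0$, where the conic $\alpha$
and the cubic $\beta$ give local coordinates at each cusp.
So its cusps lie on a conic, and the part of $Z$ supported at the cusps lies on a cubic.
The six cusps and this scheme of length $12$ both vary flatly over $V$.
By semicontinuity, a conic and a cubic with these properties exist for every member of $V$.
By B\'ezout's Theorem they cut out exactly $2R$ and $3R$ on the normalization.
Hence $2R\sim2H$ and $3R\sim3H$, and \eqref{claim} follows.

A general member $D$ of $V'$ has six cusps and $4-g$ nodes, so it has genus $g$ and class $2g+4$.
Since $\deg\Nc_D=2g+10$, we have $H^1(\Nc_D)=0$.
Thus $V'$ contains an open subset, for the classical topology, of a component $W$ of $W_{6,g,2g+4}$
of the expected dimension $11+g$.
As $V'$ is smooth, invariant under conjugation, and contains the real point $D_0$, the real points of $W$ are
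Zariski dense. So $W$ is regular.

By \eqref{claim}, $\Bc_D$ is the canonical bundle of $\widetilde D$.
Hence $h^0(\Bc_D)=g$, whereas $d-g-c+1=g-1$.
Together with \ref{excess}(a), this proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, Boston, 1994.

\bibitem{GLS}
G.-M. Greuel, C. Lossen and E. Shustin,
\emph{Singular algebraic curves},
Springer Monographs in Mathematics, Springer, 2018.

\bibitem{Kle}
S.~L. Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Mir}
R. Miranda,
\emph{Triple covers in algebraic geometry},
Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem{PS}
R. Piene and B. Shapiro,
\emph{Confocal families of plane algebraic curves},
with an appendix by E.~Shustin, arXiv:2604.25293 (2026).

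\bibitem{Seg}
B. Segre,
\emph{Esistenza e dimensione di sistemi continui di curve piane algebriche con dati caratteri},
Rend. Accad. Naz. Lincei (6) \textbf{10} (1929), 31--38.

\bibitem{Tan}
A. Tannenbaum,
\emph{On the classical characteristic linear series of plane curves with nodes and cuspidal points:
two examples of Beniamino Segre},
Compositio Math. \textbf{51} (1984), 169--183.

\bibitem{Wahl}
J.~M. Wahl,
\emph{Deformations of plane curves with nodes and cusps},
Amer. J. Math. \textbf{96} (1974), 529--577.

\bibitem{Zar}
O. Zariski,
\emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve},
Amer. J. Math. \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
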